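\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F_p}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\X}{\mathcal X}
\newcommand{\Ch}{\mathcal C}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\DD}{DD}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{BUNDLE GERBES AND GLOBAL ANOMALIES OF ARBITRARY ORDER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the Dixmier-Douady class of the bundle gerbe of chiral fermions when the gauge group is connected and the anomaly polynomial vanishes identically. The class is then torsion, and we show that every finite order occurs. For each $n$ we construct a compact connected group which has a global Hamiltonian anomaly of order exactly $n$, and no local anomaly, in every sufficiently large odd space dimension. The same construction gives anomalies of every order for the exponentiated eta invariant. In particular a global anomaly of a connected group need not be a sign.
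\end{abstract}

\maketitle

\section{Introduction}

In \cite{CMM} Carey, Mickelsson and Murray, continuing \cite{CMM0}, describe the Hamiltonian anomaly of chiral fermions as the Dixmier-Douady class of a bundle gerbe over the space of connections modulo gauge transformations. They compute the real class from index theory and interpret global anomalies as torsion. Besides Witten's $SU(2)$ anomaly \cite{Wi}, they find torsion of order $6$ for $SU(3)$ and of order $3$ for $G_2$ on the five-sphere. The relation between the gerbe and the odd families index was developed further in \cite{Lo,Bu,CW}.

The two five-dimensional examples are now viewed differently. Their anomaly polynomials are not zero, although the real Dixmier-Douady class on the sphere does not detect this. Davighi and Lohitsiri \cite{DL} and Lee and Tachikawa \cite{LT} showed that for these groups no anomaly remains once the polynomial cancels. To our knowledge, the anomalies found so far on spin manifolds, with a connected group and zero anomaly polynomial, all have order two (see for instance \cite{Wi,LY}). One is left with the question of whether any other order is possible.

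We answer this question. Say that a virtual representation $\rho\in R(G)$ is \emph{free of local anomalies} in space dimension $d$ if
\begin{equation}\label{free}
\ch_j(\rho)=0\in H^{2j}(BG,\Q)\qquad\text{whenever } 2j\le d+3 .
\end{equation}
The positive and negative parts of $\rho$ describe the two chiralities. Condition \eqref{free} makes the polynomial $[\hat A\ch(\rho)]_{d+3}$ vanish, including its mixed and gravitational terms. For every $n\ge 2$ we find compact connected groups which, for all sufficiently large odd $d$, have virtual representations satisfying \eqref{free} and exhibiting:
\begin{itemize}
\item a Dixmier-Douady class of order exactly $n$, for some bundle over a closed spin $d$-manifold (Theorem \ref{main});
\item an exponentiated eta invariant equal to a primitive $n$-th root of unity, on a closed spin $(d+2)$-manifold (Theorem \ref{eta}).
\end{itemize}
For $d\equiv 3\bmod 4$ the first statement holds for an actual representation with zero anomaly polynomial. The groups are explicit and are built from unitary groups. The dimensions are large, and we allow non-trivial bundles over space.

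The source of the anomalies is a differential in the spectral sequence of a semidirect product $T\rtimes\G$, with $T$ a torus and $\G$ finite. That such differentials can be non-zero is a discovery of Totaro \cite{To}; a related extension class is studied by Petrov \cite{Pe}. We have to make the differential act on the leading term of a character, transport it to a connected group, and detect it on a manifold. The transport uses localisation at an elementary abelian subgroup and translation by that subgroup, ideas which go back to Quillen \cite{Qu} and Duflot \cite{Du}. The closest earlier results on connected groups concern the prime $2$. Feshbach \cite{Fe} and Benson and Wood \cite{BW} found Weyl invariants of spin groups which are not integral characteristic classes, and Karpenko \cite{Ka} compared the filtration of $R(G)$ induced from a maximal torus with the Chern and Chow filtrations.

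The paper is arranged as follows. Section \ref{gerbe} recalls the gerbe and its relation to the index. Section \ref{tori} treats the differential. Proposition \ref{kappa} there is a result of Totaro's type, which we prove in the form we need. Sections \ref{group} and \ref{global} contain the new constructions. Section \ref{global} uses Sections \ref{tori} and \ref{group} only through Theorem \ref{prime}, so it can be read directly after Section \ref{gerbe} and the first paragraph of subsection \ref{lens}.

\section{The Fock gerbe}\label{gerbe}

\subsection{The Dixmier-Douady class and the index}\label{dd}

Let $G$ be a compact connected Lie group, $M$ a closed connected Riemannian spin manifold of odd dimension $d$, and $P\to M$ a principal $G$ bundle. Write $\X=\mathcal A/\mathcal G_e$ for the connections on $P$ modulo based gauge transformations. This has the weak homotopy type of a component of the space of based maps $M\to BG$ \cite[\S5.1]{DK}. It is therefore nilpotent with finitely generated homotopy groups \cite{HMR}, and has a CW model with finite skeleta. In particular $H^3(\X,\Z)$ is detected on a finite three-dimensional complex.

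A unitary representation $\rho$ gives a family of Dirac operators. Where $\lambda<\lambda'$ are not eigenvalues, let $DET_{\lambda\lambda'}$ be the top exterior power of the spectral subspace of $(\lambda,\lambda')$. These lines form the gerbe of \cite{CMM0,CMM}. We denote its class by $\DD(\rho)\in H^3(\X,\Z)$.

Over a finite complex $X\to\X$ the family has an index in $K^1(X)=[X,U]$. By the odd families index theorem \cite{APS} this is the slant product of the associated bundle on $M\times X$ with the $K$-homology class $[M]$. If $x_3$ generates $H^3(U,\Z)$ then
\begin{equation}\label{ddind}
\DD(\rho)|_X=\pm\ind^*(x_3);
\end{equation}
see \cite{CW}. Indeed the gerbe is pulled back from the space of self-adjoint Fredholm operators, and the $SU(2)$ example in \cite[\S5]{CMM} shows that the universal class is a generator. As $x_3$ is primitive, $\DD$ extends to a homomorphism $R(G)\to H^3(\X,\Z)$.

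\subsection{Cancellation of the local anomaly}

We say that $\rho$ \emph{vanishes to order} $m$ if $\ch_j(\rho)=0$ for $j<m$. Thus \eqref{free} means vanishing to order $(d+5)/2$.

Suppose that \eqref{free} holds and $\dim X\le3$. The bundle on $M\times X$ is pulled back from a finite $(d+3)$-skeleton $B$ of $BG$. The class of $\rho$ in $K^0(B)$ has zero Chern character, so it is torsion. If $H^*(BG,\Z)$ has no $p$-torsion then neither does $H^*(B,\Z)$, and hence neither does $K^0(B)$. From \eqref{ddind} we obtain

\begin{proposition}\label{torsion}
If $\rho$ is free of local anomalies then $\DD(\rho)$ has finite order. A prime $p$ can divide this order only if $H^*(BG,\Z)$ has $p$-torsion.
\end{proposition}

For example, under \eqref{free} the class is zero for $SU(3)$ and has no $3$-torsion for $G_2$. No simply connected group can give a prime larger than $5$.

\section{Tori with a finite group of automorphisms}\label{tori}

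Fix a prime $p$. A bar over a lattice denotes reduction modulo $p$. We use Tate cohomology $\hat H^*$ as in \cite[Ch.~VI]{Br}. For a finite $\F\G$-module $L$, Tate duality says that the cup product
$$
\hat H^i(\G,\Hom(L,\F))\times\hat H^{-1-i}(\G,L)\to\hat H^{-1}(\G,\F)
$$
is a perfect pairing.

\subsection{The first differential}\label{first}

Let a finite group $\G$ act on a torus $T$ with character lattice $\Lambda$. We take $BT$ to be a topological abelian group on which $\G$ acts by automorphisms. Put $S^j=S^j\bar\Lambda=H^{2j}(BT,\F)$ and $S=\bigoplus S^j$. Regard the mod $p$ cochains $\Ch(T)$ of $BT$ as an object of the derived category of $\F\G$.

Let $c$ be a primitive root modulo $p$. The map $t\mapsto t^c$ commutes with $\G$ and acts on $S^j$ by $c^j$. Its Fitting decomposition splits each bounded truncation of $\Ch(T)$ into $p-1$ summands, according to $j$ modulo $p-1$. The Postnikov invariants joining consecutive cohomology groups of these summands are classes
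$$
\kappa_j\in\Ext^{2p-1}_{\F\G}(S^j,S^{j-p+1}).
$$
Thus in the spectral sequence $H^*(\G,S)\Rightarrow H^*(B(T\rtimes\G),\F)$ the first possible differential is $\Delta=d_{2p-1}$, and it is the product with the $\kappa_j$. It is natural in $T$ and has the following properties.

First, $\kappa_j=0$ for $j<p$, because the fixed base point splits off $S^0$.

Second, for a product of $\G$-tori $\Delta$ is the sum of the operators coming from the factors. This is because the Eilenberg-Zilber map is equivariant, and over a field the Postnikov filtration of a tensor product is the tensor product filtration. In this situation $S$ has a \emph{multidegree}, with one entry for each factor.

Third, let $A\subset T$ be an elementary abelian $p$-group fixed pointwise by $\G$, with basis $a_1,\dots,a_r$. Regard the $a_j$ as vectors in $\Lambda^\vee/p$ and define operators $\tau_\nu$ on $S$ by
\begin{equation}\label{taylor}
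\phi\Bigl(x+\sum_j t_ja_j\Bigr)=\sum_\nu t^\nu\,(\tau_\nu\phi)(x).
\end{equation}
Then $\tau_\nu$ commutes with $\Delta$. Indeed it is induced by an equivariant cochain map: pull back along $BA\times BT\to BT$ and take the slant product with a cycle of $BA$ dual to the monomial $t^\nu$ in first Chern classes.

\subsection{The torus of the projective unitary group}

For a finite abelian group $Y$ let $T_Y=U(1)^Y/U(1)$. Its character lattice is the augmentation ideal $I_Y\subset\Z[Y]$. Let $T'_Y\subset U(1)^Y$ be the subtorus on which the product of the coordinates is $1$. Its character lattice is $J_Y=I_Y^\vee$.

Take $E=(\Z/p)^4$ acting on $T_E$ by translation, and write $\kappa=\kappa_p$. We show that $\kappa\neq0$.

Let $V^j$ be the polynomials of degree $j$ over $\F$ in variables $x_e$, $e\in E$. A monomial is the Euler class of a sum of coordinate line bundles on $B(U(1)^E)$, and this bundle is equivariant for the stabiliser of the monomial. Choose one monomial in each orbit. Their equivariant Euler classes give, by Shapiro's lemma, an isomorphism
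$$
\bigoplus_j V^j[-2j]\simeq\Ch(U(1)^E).
$$
Integration over $\CP^1$ in the diagonal $BU(1)$ is a morphism $\Ch(U(1)^E)\to\F[-2]$, with components $\sigma_j\in\Ext^{2j-2}(V^j,\F)$. Here $\sigma_0=0$ and $\sigma_1$ is the augmentation. For $0<j<p$ the module $V^j$ is free, so $\sigma_j=0$ for $1<j<p$.

The orbits of monomials of degree $p$ which are not free are those of $x_Z=\prod_{e\in Z}x_e$, where $Z\subset E$ has order $p$. Let $u$ generate $H^2(Z,\F)$. On the diagonal $BU(1)$ the equivariant Euler class of $x_Z$ becomes
$$
\prod_{i\in\F}(t+iu)=t^p-u^{p-1}t .
$$
Let $y_Z\in H_{2p-2}(Z,\F)$ be dual to $u^{p-1}$ and put
$$
y=\sum_Z\cor_Z^E(y_Z\otimes x_Z)\in H_{2p-2}(E,V^p).
$$
The number of subgroups $Z$ is $1$ modulo $p$, so $\langle\sigma_p,y\rangle=-1$.

We claim that $y$ comes from the submodule $S^p\bar I_E\subset V^p$. Let $\omega$ be evaluation at $(1,\dots,1)$, let $\partial=\sum_e\partial/\partial x_e$, and let $Q$ be the kernel of $\omega$ on $V^{p-1}$. In the coordinates $x_0$ and $x_e-x_0$ one sees that
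$$
0\to S^p\bar I_E\to V^p\xrightarrow{(\omega,\partial)}\F\oplus Q\to0
$$
is exact. So we must show that $\omega y=0$ and $\partial y=0$. We use the fact that a polynomial on $E$ of degree less than $4(p-1)$ has sum zero.

A class in $H^{2p-2}(E,\F)$ takes the value $q(v)$ on $\cor\, y_Z$, where $v$ generates $Z$ and $q$ is a homogeneous polynomial. Its degree is $p-1$ for odd $p$ and $2$ for $p=2$. The sum over $Z$ is $-\sum_{v\in E}q(v)=0$. Hence $\omega y=0$.

Since $V^{p-1}$ is free, $H_{2p-2}(-,Q)\cong H_{2p-1}(-,\F)$, compatibly with corestriction. Thus $\partial y$ corresponds to $\sum\cor\, y'_Z$, where the classes $y'_Z\in H_{2p-1}(Z,\F)$ are permuted by the automorphisms of $E$. For odd $p$ the automorphism $-1$ fixes $y'_Z$ and acts on $H_{2p-1}(Z,\F)$ by $-1$, so $y'_Z=0$. For $p=2$ the $y'_Z$ are either all zero or all generators. In the second case their sum pairs with a cubic $q$ to give $\sum_vq(v)=0$. This proves the claim, and so
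\begin{equation}\label{sigma}
\sigma_p|_{S^p\bar I_E}\ne0 .
\end{equation}

Now let $D$ be the summand of the truncation of $\Ch(T_E)$ with cohomology $\bar I_E$ in degree $2$ and $S^p\bar I_E$ in degree $2p$. The diagonal circle maps trivially to $T_E$, so the composite $D\to\Ch(U(1)^E)\to\F[-2]$ is zero. There are no non-zero maps $D\to V^j[-2j]$ for $j>p$. Only $j=1$ and $j=p$ contribute, and therefore the middle square of
$$
\begin{array}{ccccccc}
\bar I_E[-2]&\to&D&\to&S^p\bar I_E[-2p]&\xrightarrow{\kappa}&\bar I_E[-1]\\[2pt]
\downarrow&&\downarrow&&\downarrow\rlap{$\scriptstyle-\sigma_p$}&&\downarrow\\[2pt]
\bar I_E[-2]&\to&V^1[-2]&\xrightarrow{\sigma_1}&\F[-2]&\xrightarrow{\delta}&\bar I_E[-1]
\end{array}
$$
commutes. Complete it to a morphism of triangles. On $H^2$ the map $D\to V^1[-2]$ is the inclusion, so the outer vertical maps are identities. Hence $\kappa=\pm\delta\circ\sigma_p|_{S^p\bar I_E}$. As $V^1$ is injective, composition with $\delta$ is an isomorphism on $\Ext$ groups of positive degree. With \eqref{sigma} this gives

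\begin{proposition}\label{kappa}
The class $\kappa\in\Ext^{2p-1}_{\F E}(S^p\bar I_E,\bar I_E)$ is not zero.
\end{proposition}

\subsection{Lens spaces}\label{lens}

To reach manifolds we need more than ordinary homology. Let $BP$ be the Brown-Peterson spectrum, with its ring map to $MU_{(p)}$. Let $BP/v_1$ be the cofibre of $v_1$, and let $h$ be the cofibre of $p$ on $BP/v_1$. The Thom map induces a map from $h$ to mod $p$ homology.

We return to a general $\G$-torus $T$. Since $BP_*(BT)$ is free over $BP_*$,
$$
h_*(BT)=BP_*(BT)/(p,v_1).
$$
This is a module over the Pontryagin ring $BP_*(BT)$. Call a class in $H_*(\G,H_*(BT,\F))$ \emph{liftable} if it comes from $H_*(\G,h_*(BT))$. There are two ways in which we obtain such classes.

The first applies to a product of $\G$-tori. As $v_2$ has degree $2p^2-2$, the reduced $h$-homology of each factor equals its reduced mod $p$ homology in degrees below $2p^2$. Taking cross products shows that
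\begin{equation}\label{low}
\text{a class whose multidegree has all entries at most $p$ is liftable.}
\end{equation}

The second uses a subgroup $A$ as in subsection \ref{first}. Lift $a_j$ to $\tilde a_j\in\Lambda^\vee$ and let $\eps_j\in H^1(\G,\Lambda^\vee)$ be the class of the cocycle
$$
\eps_j(\gamma)=(\gamma\tilde a_j-\tilde a_j)/p .
$$
Let $A_j$ be generated by $a_j$. The reduced $BP$-homology of $BA_j$ lies in odd degrees, so for $i\geq1$ there is an exact sequence of $\G$-modules
$$
0\to BP_{2i}(BT)\to BP_{2i}(BT,BA_j)\to BP_{2i-1}(BA_j)\to0 .
$$
The lens space of dimension $2i-1$ is an invariant element of the last group. Its coboundary is a class $\ell_{j,i}\in H^1(\G,BP_{2i}(BT))$.

We compute its image in homology. The ring $H_*(BT,\Z)$ is the divided power algebra on $\Lambda^\vee$. The group $H_{2i}(BU(1),B\Z/p)$ is infinite cyclic and contains $H_{2i}(BU(1))$ with index $p$. Using the circle $\tilde a_j$, the lens space therefore lifts to a relative class whose $p$-th multiple is the divided power $\tilde a_j^{[i]}$, up to a unit. So, up to a unit, $\ell_{j,i}$ maps to the class of
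\begin{equation}\label{lenseq}
\gamma\mapsto\frac{(\tilde a_j+p\,\eps_j(\gamma))^{[i]}-\tilde a_j^{[i]}}{p}\equiv a_j^{[i-1]}\eps_j(\gamma)\pmod p .
\end{equation}
Cap product with this class preserves liftability.

Let $\partial_j\colon H^*(\G,S)\to H^{*+1}(\G,S)$ be cup product with $\eps_j$ followed by the directional derivative $\Lambda^\vee\otimes S\to S$. Given a liftable $y\in H_{2p-1+r}(\G,H_*(BT,\F))$, define
\begin{equation}\label{psi}
\Psi(\phi)=\langle\partial_1\cdots\partial_r\Delta\phi,\,y\rangle,\qquad\phi\in S^\G .
\end{equation}
Multiplication by $\prod_j a_j^{[\nu_j]}$ is the transpose of $\tau_\nu$, and $\tau_\nu$ commutes with $\Delta$. By \eqref{lenseq}, $\Psi(\tau_\nu\phi)$ is therefore a unit multiple of $\langle\Delta\phi,y_\nu\rangle$, where
$$
y_\nu=(\ell_{1,\nu_1+1}\cdots\ell_{r,\nu_r+1})\cap y\in H_{2p-1}(\G,H_*(BT,\F))
$$
is liftable.

Finally consider the spectral sequence $H_*(\G,h_*(BT))\Rightarrow h_*(B(T\rtimes\G))$. The coefficients of $h$ lie in degrees divisible by $2p-2$, so $t\mapsto t^c$ has the single eigenvalue $c^j$ on $h_{2j}(BT)$. Again there are no differentials before $d^{2p-1}$. Apply $d^{2p-1}$ to a lift of $y_\nu$ and represent the result, which lies in $H_0(\G,h_*(BT))$, by $z\in BP_*(BT)$. Then $z$ dies in $h_*(B(T\rtimes\G))$. The mod $p$ homology and cohomology spectral sequences are dual, so $\langle\phi,z\rangle=\pm\langle\Delta\phi,y_\nu\rangle$. We have proved

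\begin{proposition}\label{detect}
Suppose $\phi\in(S^m)^\G$ and $\Psi(\tau_\nu\phi)\neq0$ for some $\nu$. Then there is $z\in BP_{2m}(BT)$ with $\langle\phi,z\rangle\ne0$ in $\F$ whose image in $h_{2m}(B(T\rtimes\G))$ is zero.
\end{proposition}

\section{The gauge group and the representation}\label{group}

If $f\in R(T)\otimes\Z_{(p)}$ vanishes to order $m$, then $\ch_m(f)$ has coefficients in $\Z_{(p)}$. To see this, expand $f$ in powers of the $\lambda_i-1$ for a basis $\lambda_i$ of characters. When $f$ is $\G$-invariant we call the reduction of $\ch_m(f)$ in $(S^m)^\G$ a \emph{$\G$-symbol}. The $\G$-symbols span a graded subalgebra of $S^\G$. Our aim is to apply Proposition \ref{detect} to a symbol for the whole Weyl group of a connected group.

\subsection{The cyclic group}\label{cyclic}

Let $C=\Z/p$. The point $(1,\zeta,\dots,\zeta^{p-1})$ of $T_C$, where $\zeta=e^{2\pi i/p}$, is fixed by $C$. As in subsection \ref{lens} it defines $\eps\in H^1(C,J_C)$. This is not zero, because $J_C$ has no non-zero invariants. Under dimension shifting along $0\to\Z\to\Z[C]\to J_C\to0$ it corresponds to a generator of $H^2(C,\Z)$. Hence cup product with $\eps$ is an isomorphism on the Tate cohomology of $C$, and the reduction of $\eps$ generates $H^1(C,\bar J_C)$.

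The pairs $(\lambda,w)\in I_C\oplus\frac1pS^pI_C$ with $pw\equiv\lambda^p$ modulo $pS^pI_C$ form an extension of $C$-modules
\begin{equation}\label{ext}
0\to S^pI_C\to\mathcal E\to I_C\to0 .
\end{equation}
Substituting $x_i=i$ for $0\le i<p$ and reducing modulo $p$ is an invariant map $\ev\colon S^pI_C\to\F$. It takes \eqref{ext} to a class
$$
\eta\in\Ext^1_{\Z C}(I_C,\F)=H^1(C,\bar J_C).
$$
On the element $x_1-x_0$ of $\hat H^{-1}(C,I_C)$ this class has the value
$$
\ev\Bigl(\frac1p\sum_{i\in C}(x_{i+1}-x_i)^p\Bigr)=\frac{p-1+(1-p)^p}{p}\equiv1\pmod p .
$$
So $\eta$ is a unit multiple of the reduction of $\eps$.

\subsection{An invariant character}\label{character}

From now on $\G=E\times C$ and $k=2p+11$. Let $\G$ act, through its quotients, on
\begin{equation}\label{T0}
T^\circ=T_E\times T'_E\times T_C\times(T_C)^{10}\times(T_\G)^k .
\end{equation}
The first two factors carry $\kappa$ and the third produces a character. The next ten are paired with lens spaces. The last $k$ shift cohomological degree.

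Put $L=S^pI_E\otimes J_E\otimes I_C^{\otimes11}$. Since $\Hom(J_E,\F)=\bar I_E$, we can form the external product
$$
\Xi=\kappa\times\eps^{11}\in H^{k-1}(\G,\Hom(L,\F)).
$$
Let $b$ generate $H^1(C,\F)$ and let $\beta$ be the Bockstein. One K\"unneth component of $\beta(\Xi b)$ is $\pm\kappa\times(\eps^{11}\beta b)$, which is not zero by Proposition \ref{kappa}. By Tate duality there is $g_0\in\hat H^{-k-2}(\G,\bar L)$ with $\beta(\Xi b)g_0\ne0$. On the other hand $\beta(\Xi bg_0)=0$, because $\hat H^{-1}(\G,\Z)=0$. So the integral Bockstein $g_1\in\hat H^{-k-1}(\G,L)$ of $g_0$ satisfies $\Xi g_1\ne0$.

Let $\alpha\in H^1(\G,I_\G)$ be the class of the augmentation sequence. Cup product with $\alpha$ is an isomorphism on Tate cohomology. Hence
\begin{equation}\label{g}
g=g_1\alpha^k\in\hat H^{-1}(\G,L\otimes I_\G^{\otimes k})\qquad\text{satisfies}\qquad\Xi g\ne0 .
\end{equation}
Represent $g$ by an integral polynomial on the Lie algebra of $T^\circ$. It has multidegree $(p,1,1,1^{10},1^k)$, and $\sum_\gamma\gamma g=0$.

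Choose a basis of characters of each factor of \eqref{T0}. Call these characters $\lambda_i$, and write $g$ as a polynomial in the $\xi_i=c_1(\lambda_i)$. The truncated logarithm
$$
l_i=\sum_{j=1}^{p-1}\frac{(-1)^{j-1}}{j}(\lambda_i-1)^j
$$
lies in $R(T^\circ)\otimes\Z_{(p)}$, and $\ch(l_i)=\xi_i+(-1)^p\xi_i^p/p+O(\xi_i^{p+1})$. With $\Pi=\sum_i\xi_i^p\,\partial/\partial\xi_i$ we get
$$
\ch\bigl(g(l_1,l_2,\dots)\bigr)=g+\frac{(-1)^p}{p}\,\Pi g+\text{terms of higher degree}.
$$
Summing over $\G$ kills the first term. Therefore
\begin{equation}\label{phi0}
\phi_0=\frac1p\sum_{\gamma\in\G}\gamma(\Pi g)\bmod p
\end{equation}
is a $\G$-symbol, of degree $m_0=\deg g+p-1$.

It has one component for each factor of $T^\circ$, in which the degree in that factor is raised by $p-1$. On $I_C$ the map $\lambda\mapsto(\lambda,\Pi\lambda/p)$ is an additive section of \eqref{ext}. So the component of multidegree $(p,1,p,1^{10},1^k)$ represents, modulo $p$, the image of $g$ under the connecting map $\hat H^{-1}\to\hat H^0$ of \eqref{ext} in the third factor. Applying $\ev$ to this component gives $\pm\eta g$.

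\subsection{The connected group}

Put $s=k+12$ and consider the quotients $\pi_i\colon\G\to\G_i$ with
$$
\G_1=E,\qquad\G_2=\dots=\G_{12}=C,\qquad\G_{13}=\dots=\G_s=\G .
$$
Write $U(Y)$ for the unitary group of $\mathbb C^Y$. Take the group of all
$$
(u_0,(u_i),(u'_i),u'')\in U(\G)\times\prod_{i=1}^sU(\G_i)\times U(\G)^s\times U(E)
$$
with $\det u''=\det u_1$. Define $G_p$ to be its quotient by the scalars
\begin{equation}\label{scalars}
(z_0,(z_i),(z_0z_i),z_1),\qquad z_0,\dots,z_s\in U(1).
\end{equation}
This group is compact and connected. Let $T$ be its diagonal maximal torus. The Weyl group $W$ is the product of the symmetric groups of the indexing sets. Translations of these sets embed $\G$ in $W$, and the corresponding permutation matrices give a homomorphism $T\rtimes\G\to G_p$.

There is a $\G$-equivariant projection
$$
T\to T^\circ,\qquad u\mapsto([u_1],u''/u_1,[u_2],\dots,[u_s]).
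$$
It has an equivariant section, which is the homomorphism obtained by setting $u_0=1$ and $u'_i=u_i\circ\pi_i$.

Next we define $A$. The group $\G\oplus\G$ has rank $10$. Let $\iota_0\colon\G\to\G\oplus\G$ be the first inclusion. Choose injections $\iota_i\colon\G_i\to\G\oplus\G$ whose images meet $\iota_0(\G)$ trivially, in such a way that $\iota_3(1),\dots,\iota_{12}(1)$ is a basis. This is possible because the complement of a proper subspace spans. Map $A=\Hom(\G\oplus\G,U(1))$ to $T$ by
$$
a\mapsto\bigl(a\circ\iota_0,\ (a\circ\iota_i),\ (a\circ(\iota_0+\iota_i\pi_i)),\ a\circ\iota_1\bigr),
$$
and let $a_1,\dots,a_{10}$ be the dual basis. In the factor $(T_C)^{10}$ of $T^\circ$, the element $a_j$ is $(1,\zeta,\dots,\zeta^{p-1})$ in the $j$-th place and trivial in the others. In particular $A$ embeds in $T$.

The subgroup of $W$ fixing $A$ pointwise is exactly $\G$. Indeed, translation by $\gamma$ changes each $a$ by a scalar of the form \eqref{scalars}. Conversely, suppose $w$ fixes $A$. In each unitary factor $w$ then multiplies every $a$ by a scalar. The indexing set injects into $\G\oplus\G$, so $w$ is a translation of that set. Write these translations as $(\gamma_0,(\gamma_i),(\gamma'_i),\gamma'')$. Condition \eqref{scalars} gives $\gamma''=\gamma_1$ and
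$$
\iota_0(\gamma'_i)+\iota_i\pi_i(\gamma'_i)=\iota_0(\gamma_0)+\iota_i(\gamma_i).
$$
Hence $\gamma'_i=\gamma_0$ and $\gamma_i=\pi_i(\gamma_0)$, as required.

\subsection{Evaluating the differential}

We work first on $T^\circ$, with the images of the $a_j$. Consider the component of $\partial_1\cdots\partial_{10}\Delta\phi_0$ of multidegree
\begin{equation}\label{target}
(1,1,p,0^{10},1^k).
\end{equation}
Every component of $\phi_0$ has positive degree in each factor. The same holds for $\Delta\phi_0$, since $\kappa_j=0$ for $j<p$. To reach \eqref{target}, the ten derivatives must therefore all act on $(T_C)^{10}$, one on each place. By the choice of basis, $\partial_j$ acts there only on the $j$-th place, and it acts as the product with $\eps$.

So only the component $(1,1,p,1^{10},1^k)$ of $\Delta\phi_0$ contributes. Starting from the multidegree of $g$, this is obtained by raising one entry by $p-1$ and then lowering one entry by $p-1$. The third entry must be raised and the first lowered. This component is thus $\kappa$ times the component of $\phi_0$ described at the end of subsection \ref{character}.

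Now apply the pairing $\bar I_E\otimes\bar J_E\to\F$ to the first two factors and $\ev$ to the third. The component \eqref{target} becomes $\pm(\kappa\times\eta\eps^{10})g$. By subsection \ref{cyclic} this is a unit multiple of $\Xi g$, and by \eqref{g} it is not zero.

Choose $y\in H_{2p+9}(\G,H_*(BT^\circ,\F))$ of multidegree \eqref{target} which pairs non-trivially with this component. It is liftable by \eqref{low}. Push $y$ into $T$ by the section and pull $\phi_0$ back by the projection. The functional \eqref{psi} on $T$ is then defined and vanishes outside degree $m_0$. By naturality,
\begin{equation}\label{nonzero}
\Psi(\phi_0)\ne0 .
\end{equation}

\subsection{Passing to the Weyl group}

Extend scalars to $\Fb$, and regard $S\otimes\Fb$ as the polynomial functions on $\Lambda^\vee\otimes\Fb$. Choose $t_1,\dots,t_{10}\in\Fb$ linearly independent over $\F$ and put $a=\sum t_ja_j$. The stabiliser of $a$ in $W$ is the pointwise stabiliser of $A$, which is $\G$. By the Chinese remainder theorem there is a polynomial $q$ such that $q-1$ vanishes to order $m_0+1$ at $a$, while $q$ vanishes to that order at the other points of $Wa$. The norm $\psi=\prod_{\gamma\in\G}\gamma q$ has the same two properties.

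The polynomial $\psi$ is an $\Fb$-linear combination of $\G$-symbols. To see this, take a basis $\lambda_i$ of characters of $T$, with first Chern classes $\xi_i$, and write $q=\sum_\mu q_\mu\xi^\mu$. Treat the $q_\mu$ as indeterminates and expand
$$
\prod_{\gamma\in\G}\gamma\Bigl(\sum_\mu q_\mu\prod_i(\lambda_i-1)^{\mu_i}\Bigr).
$$
The coefficient of $\prod q_\mu^{n_\mu}$ lies in $R(T)^\G$ and vanishes to order $\sum n_\mu|\mu|$. Its symbol in that degree is the corresponding coefficient of $\psi$.

Summing a $\G$-symbol over $W/\G$ gives a $W$-symbol. Hence
$$
\Phi=\sum_{w\in W/\G}w(\phi_0\psi)
$$
is an $\Fb$-linear combination of $W$-symbols. By the choice of $q$, the difference $\Phi-\phi_0$ vanishes to order $m_0+1$ at $a$. The part of $\Phi(x+a)$ of degree $m_0$ is therefore that of $\phi_0(x+a)$, namely $\phi_0$. From \eqref{taylor} and \eqref{nonzero},
$$
\sum_\nu t^\nu\,\Psi(\tau_\nu\Phi)=\Psi(\phi_0)\neq0 .
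$$
So $\Psi(\tau_\nu\phi)\ne0$ for some $\nu$ and some $W$-symbol $\phi$, of degree $m_p\ge m_0$ say. Recall that $R(T)^W=R(G_p)$. After clearing a denominator prime to $p$, we may take $\phi$ to be the symbol of an element $\rho_p\in R(G_p)$. Apply Proposition \ref{detect} and push the resulting class forward along $B(T\rtimes\G)\to BG_p$. We arrive at

\begin{theorem}\label{prime}
For each prime $p$ there are an integer $m_p>p$, an element $\rho_p\in R(G_p)$ vanishing to order $m_p$, and a class $z_p\in BP_{2m_p}(BG_p)$ such that
\begin{enumerate}
\item $\langle\ch_{m_p}(\rho_p),z_p\rangle$ is a unit of $\Z_{(p)}$;
\item the image of $z_p$ in $h_{2m_p}(BG_p)$ is zero.
\end{enumerate}
\end{theorem}

\section{Global anomalies}\label{global}

\subsection{From primes to arbitrary order}

Let $\rho\in R(G)$ and let $\mathcal R$ be an abelian group. The Todd orientation and cap product with $\rho$ give a map
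$$
\ind_\rho\colon MU_{2j}(BG,\mathcal R)\to K_{2j}(\mathrm{pt},\mathcal R)=\mathcal R .
$$
It commutes with change of coefficients and is linear over $MU_*$, which acts through the Todd genus. If $\mathcal R=\Q$ and $\rho$ vanishes to order $j$, it is evaluation of $\ch_j(\rho)$.

Let $v$ be the image of $v_1$ in $\pi_{2p-2}MU_{(p)}$. Call a class in $MU_*(B,\Q)$ \emph{$v$-integral} if its image in $(MU_{(p)}/v)_*(B)\otimes\Q$ comes from $(MU_{(p)}/v)_*(B)$. By Theorem \ref{prime}(2), $z_p$ becomes divisible by $p$ in $(BP/v_1)_*(BG_p)$. So $z_p/p$ is $v$-integral.

The spectrum $MU_{(p)}/v$ has homotopy only in even degrees. By \cite[Theorem V.4.1]{EKMM} it is therefore an $MU_{(p)}$-ring spectrum whose unit is the quotient map. (Neither associativity nor commutativity is needed.) It follows that cross products of $v$-integral classes are $v$-integral.

Fix $e\geq1$. The $e$-th cross power of $z_p/p$, reduced to coefficients $\Q/\Z_{(p)}$, thus dies in $MU_{(p)}/v$. By exactness it equals $v\,w_p$ for some
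$$
w_p\in MU_{2em_p-2p+2}(BG_p^e,\Q/\Z_{(p)}).
$$
Take the index with the external power $\rho_p^{\boxtimes e}$, which vanishes to order $em_p$. We find
$$
\mathrm{Td}(v)\,\ind(w_p)=p^{-e}\,\langle\ch_{m_p}(\rho_p),z_p\rangle^e\qquad\text{in }\Q/\Z_{(p)} .
$$
The right side has order $p^e$ and $\mathrm{Td}(v)\in\Z_{(p)}$. So $p^e$ divides the order of $\ind(w_p)$.

Now let $n=\prod p^{e_p}\ge2$, take $e=e_p$ for each prime dividing $n$, and let $m$ be any integer with $m\ge e_pm_p$ for all these primes. Put
$$
G'=U(1)\times\prod_{p\mid n}G_p^{e_p},\qquad\rho'=\sum_{p\mid n}(t-1)^{m-e_pm_p}\,\rho_p^{\boxtimes e_p},
$$
where $t$ is the basic character of $U(1)$. Then $\rho'$ vanishes to order $m$. Consider
$$
w=\sum_{p\mid n}[\CP^1]^{p-2}\times[\CP^{m-e_pm_p}]\times w_p\in MU_{2m-2}(BG',\Q/\Z).
$$
Here $t$ is the hyperplane bundle of $\CP^{m-e_pm_p}$ and the copies of $\CP^1$ carry trivial bundles, so these factors have index $1$. On the $p$-th summand the bundles for the other primes are trivial, and the corresponding terms of $\rho'$ vanish because they have rank zero. Hence $\ind_{\rho'}(w)=\sum_p\ind(w_p)$, which has order divisible by $n$.

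\subsection{The spin manifold}\label{spin}

The class $w$ comes from coefficients $\Z/N\subset\Q/\Z$ for some $N$. Let $Y=S^1\cup_Ne^2$ be the Moore space. Then
$$
MU_{2m-2}(BG',\Z/N)=\widetilde{MU}_{2m-1}(BG'_+\wedge Y)
$$
is a summand of $MU_{2m-1}(BG'\times Y)$. So there is a closed stably complex manifold $M_0$ of dimension $2m-1$, with a $G'$ bundle and a map $f_0\colon M_0\to Y$, such that
\begin{equation}\label{theta}
\theta=f_{0*}(\rho'\cap[M_0])\in K_1(Y)=\Z/N
\end{equation}
has order divisible by $n$. By forming connected sums we may assume $M_0$ connected.

Let $\mathcal N=(\det TM_0)^{-1}$ and let $M\to M_0$ be the sphere bundle of $\mathcal N\oplus\R$. Its stable tangent bundle is the pull-back of $TM_0\oplus\mathcal N$. This is complex with trivial determinant, so $M$ is spin, and its spin and complex $K$-orientations agree. One of the two poles gives a section $i\colon M_0\to M$ with normal bundle $\mathcal N$ which induces the given structure on $M_0$. If $\mathcal L$ is the line bundle on $M$ dual to this submanifold, then
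$$
(1-\mathcal L^{-1})\cap[M]=i_*[M_0].
$$

Put $G''=G'\times U(1)$ and $\rho''=\rho'\boxtimes(1-t^{-1})$, using $\mathcal L$ as the bundle for the new factor. Let $f\colon M\to Y$ be the projection followed by $f_0$. Then $M$ has dimension $d=2m+1$, the element $\rho''$ vanishes to order $m+1$, and
\begin{equation}\label{theta2}
f_*(\rho''\cap[M])=\theta .
\end{equation}

\subsection{The Hamiltonian anomaly}

Let $X=S^2\cup_Ne^3$. There is a Spanier-Whitehead duality $\mu\colon Y\wedge X\to S^4$. It is a map of spaces by the Freudenthal theorem, since $\dim(Y\wedge X)=5$. Let $\chi$ be the defining representation of $SU(2)$. Applied to the Hopf bundle, $\chi-2$ generates $\tilde K^0(S^4)$. Slant product with $\mu^*(\chi-2)$ is therefore an isomorphism $K_1(Y)\to K^1(X)$.

Set
$$
G=G''\times SU(2),\qquad\rho=\rho''\boxtimes(\chi-2).
$$
Since $\chi-2$ vanishes to order $2$, the element $\rho$ vanishes to order $m+3=(d+5)/2$. This is condition \eqref{free}.

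On $M\times X$ take the $G''$ bundle pulled back from $M$, together with the Hopf bundle pulled back by $\mu\circ(f\times1)$. We may assume that $f$ preserves base points. The resulting $G$ bundle is then trivialised over $\{\mathrm{pt}\}\times X$. It defines a map $X\to\X$, where $\X$ is formed from its restriction $P$ to $M\times\{\mathrm{pt}\}$. By the families index theorem and \eqref{theta2}, the index over $X$ is
$$
\mu^*(\chi-2)/\theta\in K^1(X),
$$
which has the same order as $\theta$.

The map $K^1(X)\to H^3(X,\Z)$ given by $x_3$ is an isomorphism, because it is the reduction modulo $N$ of the same map for $S^3$. By \eqref{ddind}, $n$ divides the order of $\DD(\rho)|_X$. By Proposition \ref{torsion}, $\DD(\rho)$ has a finite order $n'$, and $n$ divides $n'$. Replacing $\rho$ by $(n'/n)\rho$ makes the order exactly $n$.

Suppose finally that $d\equiv3\bmod4$, and write $\rho=\rho_+-\rho_-$ with $\rho_\pm$ representations. In these dimensions the spinors have an antilinear automorphism commuting with the Dirac operator. The lines $DET_{\lambda\lambda'}$ for the conjugate representation $\bar\rho_-$ are thus the conjugates of those for $\rho_-$, and $\DD(\bar\rho_-)=-\DD(\rho_-)$. Also $[\hat A\ch]_{d+3}$ involves only the $\ch_j$ with $j$ odd, and these change sign under conjugation. So $\rho_+\oplus\bar\rho_-$ has the same Dixmier-Douady class and the same anomaly polynomial as $\rho$.

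The group $G$ does not depend on $m$, which can be any sufficiently large integer. This proves our main result.

\begin{theorem}\label{main}
Let $n=\prod p^{e_p}\geq 2$ and let $G$ be the compact connected group
$$
G=SU(2)\times U(1)^2\times\prod_{p\mid n}G_p^{e_p}.
$$
For every sufficiently large odd $d$ there are a virtual representation $\rho$ of $G$ which is free of local anomalies, a closed connected spin $d$-manifold $M$ and a principal $G$ bundle over $M$, such that
$$
\DD(\rho)\in H^3(\mathcal A/\mathcal G_e,\Z)
$$
has order exactly $n$. If $d\equiv3\bmod4$, the same class is the Dixmier-Douady class of a unitary representation whose anomaly polynomial is zero.
\end{theorem}

\subsection{The eta invariant}

The manifold $M$ of subsection \ref{spin}, with its map to $BG''\times Y$, defines a class in $\Omega^{\mathrm{Spin}}_{2m}(BG'',\Z/N)$. Represent it by a compact spin manifold with $G''$ bundle whose boundary consists of $N$ copies of a closed manifold $B$ with bundle. By \eqref{theta2} its topological index with coefficients in $\rho''$ is $\pm\theta\in\Z/N$.

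Let $\xi=\frac12(\eta+\dim\ker)$ be the reduced eta invariant of the Dirac operator twisted by $\rho''$. The index density in degree $2m$ is identically zero. So the theorem of Atiyah, Patodi and Singer \cite{APS} gives $-N\xi(B)$ for the index of the boundary value problem. It also shows that $\xi$ defines a homomorphism from the finite group $\Omega^{\mathrm{Spin}}_{2m-1}(BG'')$ to $\R/\Z$.

The theorem of Freed and Melrose \cite{FM} says that this index, reduced modulo $N$, equals the topological index. Hence $\xi(B)\equiv\pm\theta/N$ modulo $\Z$. The image of $\xi$ is thus a finite cyclic group of order divisible by $n$. Passing to a multiple of $\rho''$, and writing $2m-1=d+2$, we obtain

\begin{theorem}\label{eta}
Let $n=\prod p^{e_p}\geq2$ and $G''=U(1)^2\times\prod_{p\mid n}G_p^{e_p}$. For every sufficiently large odd $d$ there is a virtual representation of $G''$, free of local anomalies in space dimension $d$, for which the image of
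$$
\exp(2\pi i\xi)\colon\Omega^{\mathrm{Spin}}_{d+2}(BG'')\to U(1)
$$
is exactly the group of $n$-th roots of unity.
\end{theorem}

We have made no attempt to minimise $G_p$ or $m_p$. We do not know the least dimension in which a connected group has an anomaly of order $3$ under \eqref{free}. Proposition \ref{torsion} excludes $G_2$, but leaves open the other exceptional groups at $p=3$ and $E_8$ at $p=5$.

\end{document}
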